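# Recoverability of Distributions and Causal Effects from Missing Data: a Complete Criterion for Unrestricted Target Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a quantity can be recovered from incomplete data under a given missingness DAG (m-DAG) is usually settled by hand, one graph at a time. We give a polynomial-time graphical criterion for joint, marginal and conditional distributions and for effects of time-varying treatments. It rests on a single obstruction, which we call a *knot*. The graph may contain unmeasured variables and arrows between response indicators. Only complete cases need positive probability, so dropout and missed visits are covered. The criterion is sufficient in every m-DAG and yields an explicit weighting formula. We prove that it is also necessary when the distribution of the substantive variables is unrestricted. For the joint distribution this holds under arbitrary unmeasured confounding. For other queries it requires one condition on the timing of confounding between variables and indicators. In this setting, a query is either uniformly estimable at the parametric rate or not uniformly consistently estimable at all. For unconfounded indicators, we also find the exact order of the unavoidable bias under weakly informative missingness. The results settle recoverability for the three m-DAGs proposed for the CHAPAS-3 study.

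## 1 Introduction

Longitudinal studies lose data on exposures, confounders and outcomes at once, often for reasons that are themselves unrecorded. Missingness DAGs describe these reasons at the level of variables [2, 4]. Given such a graph, the analyst needs to know whether the estimand is *recoverable*, that is, determined by the distribution of the observed data.

For complete data, the corresponding question about causal effects has an algorithmic answer [15, 16]. For incomplete data, Holovchak et al. [1] point out that no general algorithm is available. Their case study shows how laborious a manual derivation is, and how one additional arrow can reverse its conclusion.

Many sufficient conditions are known, mostly for the joint distribution of the substantive variables, or *target law* [2, 3, 5–8]. Nabi et al. [9] characterized identification of the *full law*, which also includes the response indicators. Their condition is not necessary for the target law, whose characterization they left open. Known obstructions include self-censoring [2], the criss-cross structure [10], self-censoring through dropout [11], and the extensions of Karvanen [12], who still lists the problem as open. For causal effects, Moreno-Betancur et al. [13] and Zhang et al. [14] examine a catalogue of point-exposure graphs.

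We obtain a necessary and sufficient criterion under two modelling choices. First, as in Guo and Nabi [8], the target law is unrestricted. Second, positivity is required of complete cases only, because dropout and missed visits make many other patterns impossible. If no indicator causes another, the second choice makes no difference to the answer.

We i) characterize recoverability of the target law under arbitrary unmeasured confounding, ii) do the same for marginal and conditional distributions and for longitudinal causal effects, subject to a timing condition, iii) derive a dichotomy for estimation, iv) quantify how severely recoverability fails, and v) apply the results to the graphs in [1].

Our weighting step adapts the recursion of Tian and Pearl [15], and is related to the algorithm of Shpitser et al. [5]. One part of our counterexample adapts the parity construction for hedges [16]. For the target law without unmeasured variables, the criterion reduces to the emptiness of the "problematic sets" of [8], and the obstruction is that of [11]. The main new step is necessity with unmeasured variables and for general queries, where the obstruction can lie far from the variables of interest.

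Sections 2 and 3 introduce the example and the framework. Section 4 contains the results, Section 5 applies them, and Section 6 discusses their limits. The longer proofs are in the appendices.

## 2 Motivating Study

The analysis in [1] concerns children with HIV in the CHAPAS-3 trial. Its estimands $\theta_{36}$ and $\theta_{84}$ are the probabilities of viral failure (VL) at weeks 36 and 84 under interventions on the efavirenz concentration (EFV) at every follow-up visit up to that week. VL, EFV, weight and adherence (MEMS) are partially observed.

In the graph $G_{main}$, a missed visit (MV) affects the recording of VL, EFV and weight. Unmeasured technical issues affect the recording of VL, EFV and MEMS. Missed visits depend on measured beliefs (BMQ), measured socio-economic status (SES) and unmeasured behaviour (BHV). The graph $G_{alt1}$ adds $VL_t\to MV_t$. The graph $G_{alt2}$, as defined in the appendix of [1], instead adds $BHV\to MEMS_t$.

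Non-recoverability under $G_{alt1}$ was inferred from the failure of the available techniques, and recoverability under $G_{alt2}$ from simulations. We prove both statements below.

## 3 Framework

An m-DAG $G$ has three kinds of nodes.

- The *variables* $V=\{1,\dots,d\}$ have values $X_v$ and are numbered in a topological order.
- The *indicators* $j\in N$ have values $R_j\in\{0,1\}$. They are always recorded and have no children in $V$.
- The *unmeasured nodes* have no parents. This entails no loss of generality [18]. We write $a\leftrightarrow b$ if $a$ and $b$ share an unmeasured parent.

Each partially observed variable has an indicator and is recorded exactly when that indicator equals 1. An indicator may also belong to no variable, as attendance at a visit does.

The part of $G$ describing $V$ is the *c-DAG*. It is *complete* if $u\to v$ whenever $u<v$, in which case the target law is unrestricted.

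### 3.1 Recoverability of Target Quantities

A *model* is a structural equation model for $G$ with independent errors. The variables have finite but otherwise unspecified state spaces, and

$$P(X=x,\ R_N=1)>0\quad\text{for all }x. \tag{1}$$

The model is *strictly positive* if $P(X=x,R=r)>0$ for all $x$ and $r$. A query is *recoverable* if any two models with the same state spaces and the same observed-data law agree on it.

A set $S\subseteq N$ is *ancestral* if it contains every indicator that is a parent of one of its members. For $F\subseteq V$, let $I(F)$ be the smallest ancestral set containing the indicators of $F$. For ancestral $S$, let $O(S)$ consist of the fully observed variables and those whose indicator lies in $S$. Then

$$F\subseteq O(S)\iff I(F)\subseteq S. \tag{2}$$

### 3.2 Knots

For an indicator $j$, let $\Delta(j)$ be the set of variables reached by paths $j\leftrightarrow v_1\leftrightarrow\dots\leftrightarrow v_r$ with all $v_i\in V$.

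**Definition 1 (Blankets and links).** The *blanket* $B(j)$ consists of $\Delta(j)$ and all variables that are parents of $j$ or of a member of $\Delta(j)$. Two indicators $j,k$ are *linked* if $j\leftrightarrow k$ or $\Delta(j)\cap\Delta(k)\ne\emptyset$.

We extend $B$ and $\Delta$ to sets by taking unions. Connectedness and components of sets of indicators always refer to links.

**Definition 2 (Knot).** A *knot* is a nonempty connected set $K\subseteq N$ with $K\subseteq I(B(K))$.

In words, the variables that explain nonresponse in $K$ may be jointly visible only when all of $K$ responds. A self-censoring arrow $X_1\to R_1$ gives a knot, and so does $X_2\to R_1\to R_2$. Another example is $X_1\to R_2\leftrightarrow R_1\leftarrow X_2$. The closed mechanisms of [1] have empty blankets and hence no knots.

Let $\tilde R_j$ be the value returned by the equation of $R_j$ when its indicator parents are set to 1. For $D\subseteq N$ put

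$$q_D(x)=P(\tilde R_D=1\mid X=x).$$

For ancestral $S$, the events $\{R_S=1\}$ and $\{\tilde R_S=1\}$ coincide. In particular, $q_D>0$ by (1).

**Lemma 1.** *For every $S\subseteq N$, we have $q_S=\prod_D q_D$, where $D$ ranges over the components of $S$. Each $q_D$ depends only on $x_{B(D)}$.*

*Proof.* The graph of $(X,\tilde R_S)$ is obtained by deleting all arrows between indicators and all indicators outside $S$. Consider a path from $D$ to $(V\setminus B(D))\cup(S\setminus D)$. It must leave $D\cup\Delta(D)$, and no bidirected edge leaves this set. It therefore leaves along a directed edge, whose tail is a variable in $B(D)$. That tail is an interior non-collider. By d-separation, $\tilde R_D$ is independent of $(X_{V\setminus B(D)},\tilde R_{S\setminus D})$ given $X_{B(D)}$. Both claims follow. ∎

**Lemma 2.** *Let $D$ be a component of an ancestral set $S$ with $I(B(D))\subseteq S$. Then*

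$$q_D=w_D\prod_K q_K,$$

*where $K$ ranges over the maximal knots in $D$, and $w_D(x_{B(D)})$ is a product of observable response probabilities. The knots and the expression for $w_D$ can be found in polynomial time.*

*Proof.* Put $T_0=I(B(D))$ and $D_0=D\cap T_0$. If $D_0=D$, then $D$ is a knot and we take $w_D=1$.

Otherwise, list $D\setminus D_0$ in topological order as $j_1,\dots,j_r$. Put $D_i=D_0\cup\{j_1,\dots,j_i\}$, and let $T_i$ be the smallest ancestral set containing $T_0\cup D_i$. Then $T_i\subseteq S$ and $T_i\cap D=D_i$. Moreover, $T_i\setminus\{j_i\}$ is ancestral and contains $T_0$. No member of $D$ is linked to $S\setminus D$, so Lemma 1 gives

$$\frac{q_{D_i}}{q_{D_{i-1}}}=\frac{q_{T_i}}{q_{T_i\setminus\{j_i\}}}=P(R_{j_i}=1\mid X=x,\ R_{T_i\setminus\{j_i\}}=1).$$

The left side depends only on $x_{B(D)}$. It therefore equals

$$P(R_{j_i}=1\mid X_{B(D)}=x_{B(D)},\ R_{T_i\setminus\{j_i\}}=1), \tag{3}$$

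which is observable by (2). Multiplying over $i$ identifies $q_D/q_{D_0}$.

Each component $D'$ of $D_0$ is a component of $T_0$ and satisfies $I(B(D'))\subseteq T_0$, so we may recurse. Every knot $K\subseteq D$ satisfies $K\subseteq I(B(K))\subseteq T_0$ and thus lies in one such $D'$. The recursion therefore ends exactly at the maximal knots. Every nonterminal step removes an indicator and needs only graph searches. ∎

## 4 Recoverability Results

### 4.1 Joint, Marginal and Conditional Distributions

Consider the query $P(X_Y\mid X_W)$, where $Y\neq\emptyset$ and $W$ are disjoint sets of variables. The set $W$ may be empty. Put $F=Y\cup W$.

**Definition 3 (Knot criterion).**

1. Restrict $G$ to the smallest set of nodes that contains $F$ and is closed under taking parents and indicators of variables. Call this graph $G_F$, and compute all blankets and links in it.
2. Find the smallest set $C\supseteq F$ with $B(I(C))\subseteq C$, by repeatedly adding $B(I(C))$.
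3. Find the maximal knots in $I(C)$ by applying Lemma 2 to its components.

The query *passes* if each of these knots satisfies $B(K)\subseteq W$.

All steps take polynomial time. A knot has a nonempty blanket, so a marginal distribution passes exactly when $I(C)$ contains no knot.

We say that the query has *late confounding* if, in $G_F$, some $\Delta(j)$ contains a variable later than all of $F$. Each of the following rules it out:

- No unmeasured node has both a variable and an indicator as children. This covers all models that combine an arbitrary target law with a hidden-variable DAG for $P(R\mid X)$.
- No variable later than $v$ is an ancestor of the indicator of $v$, for any $v$.
- The set $F$ contains the last variable.

**Theorem 1.**

*(a) In every m-DAG, a query that passes the knot criterion is recoverable. With $w=\prod_D w_D$ over the components of $I(C)$,*

$$P(x_Y\mid x_W)\ \propto\ \sum_{x_{C\setminus F}}\frac{P(X_C=x_C,\ R_{I(C)}=1)}{w(x_C)}, \tag{4}$$

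*where the right side is normalized over $x_Y$.*

*(b) If the c-DAG is complete and there is no late confounding, a query that fails the criterion is not recoverable.*

*Proof.* The observed-data law for $G_F$ is a margin of that for $G$. By Lemmas 1 and 2, the summand in (4) equals $P(x_C)\prod_K q_K(x_{B(K)})$. If the query passes, the product is a positive function of $x_W$ and cancels on normalization. Part (b) is proved in Appendix A. ∎

Taking $Y=V$ gives the following characterization.

**Corollary 1.** *Let the c-DAG be complete, with arbitrary unmeasured variables and arbitrary arrows between indicators. The target law is recoverable if and only if $G$ has no knot.*

As an illustration, suppose that $X_1\to R_2$ and $X_2\to R_3$, and that all three indicators share an unmeasured cause. The full law is not identified [9]. There is no knot, however, and the target law is recovered with

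$$w=P(R_1=1)\,P(R_2=1\mid x_1,R_1=1)\,P(R_3=1\mid x_1,x_2,R_1=R_2=1).$$

Adding $X_3\to R_1$ turns the three indicators into a knot.

### 4.2 Identifiability and Recoverability of Causal Effects

Let $A_1<\dots<A_h$ be treatments, and let $Y$ be a nonempty set of later outcomes. Put $H_0=\emptyset$ and $H_k=\{1,\dots,A_k\}$. Let $L_k=H_k\setminus(H_{k-1}\cup\{A_k\})$ be the covariates measured just before $A_k$. Robins' g-formula [17] is

$$P(x_Y;do(a))=\sum_{x_{L_1},\dots,x_{L_h}}P(x_Y\mid x_{H_h})\prod_{k=1}^h P(x_{L_k}\mid x_{H_{k-1}}), \tag{5}$$

with the treatments set to $a$. Its *factors* are $P(X_Y\mid X_{H_h})$ and the distributions $P(X_{L_k}\mid X_{H_{k-1}})$ with $L_k\neq\emptyset$. The causal effect is the left side of (5), as a function of $x_Y$ and $a$.

**Theorem 2.** *Suppose that the c-DAG is complete and that no factor has late confounding. The causal effect is recoverable if and only if both of the following hold:*

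*(i) There is no path $A_k\leftrightarrow v_1\leftrightarrow\dots\leftrightarrow v_r$ with $v_r>A_k$ in which every $v_i$ is a non-treatment variable with $v_i\le\max Y$.*

*(ii) Every factor passes the knot criterion.*

*In that case the effect is given by (4) and (5).*

The proof is in Appendix B. Condition (i) is the usual condition for identifiability from complete data [15, 16], specialized to a complete c-DAG. The substance of the theorem is the necessity of (ii). In [1], the failure of one factor is taken to imply the failure of the effect. This inference is not valid for arbitrary graphs and formulas [3]. Theorem 2 justifies it for the factors of (5) when the target law is unrestricted.

### 4.3 Positivity and Estimation

Following [11], call a model *monotone* if $R_j=0$ whenever an indicator parent of $j$ is 0, and all patterns compatible with this rule have positive probability given every $x$. For fixed state spaces and $\sigma>0$, let $\mathcal M_\sigma$ be the class of models in which every probability in (1) is at least $\sigma$.

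**Corollary 2.** *Consider a query in the setting of Theorem 1(b) or Theorem 2.*

*(a) The criterion remains necessary and sufficient within the monotone models. If there are no arrows between indicators, it is therefore necessary and sufficient under strict positivity.*

*(b) If the criterion holds, the plug-in estimator from $n$ independent records has expected error $O(n^{-1/2})$, uniformly over $\mathcal M_\sigma$.*

*(c) If it fails, then for suitable state spaces and $\sigma$, the worst-case expected error of every estimator exceeds a positive constant independent of $n$. This holds even over the strictly positive members of $\mathcal M_\sigma$.*

*Proof.* All counterexamples in Appendices A and B are monotone, which gives (a).

The formulas (3)–(5) are built by sums, products and ratios from probabilities of observable events, each at least $\sigma$. They are Lipschitz where these probabilities are at least $\sigma/2$. By Chebyshev's inequality, the empirical probabilities leave that region with probability $O(1/n)$. On that event the estimator may return any distribution. This gives (b).

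For (c), take the two counterexample models and let $R_j=1$ with probability $\tau\in(0,1)$ whenever an indicator parent is 0. The models become strictly positive, while the query and the probabilities in (1) are unchanged. The laws of $n$ records now differ by at most $2n|N|\tau$ in total variation. Letting $\tau\to0$ for fixed $n$ bounds the worst-case error below by half the distance between the two values of the query. ∎

The methods of [7–9] use arrows between indicators to identify some target laws despite a knot. Part (c) shows that their stronger positivity assumptions are indispensable: a lower bound on complete-case probabilities alone cannot make those methods uniformly consistent.

### 4.4 Sensitivity to Weakly Informative Missingness

A failure of recoverability may have small numerical consequences. Suppose that no indicator has an unmeasured parent, so that every knot is a single indicator. A model has *strength* at most $\varepsilon$ if

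$$\max_x q_{\{j\}}(x)\le(1+\varepsilon)\min_x q_{\{j\}}(x)\quad\text{for all }j.$$

Let $b(\varepsilon)$ be the supremum of

$$\sum_{x_W}P(x_W)\,\big\|P(X_Y\mid x_W)-P'(X_Y\mid x_W)\big\|_{TV}$$

over all state spaces and all pairs of such models with the same observed-data law. No amount of data can resolve this ambiguity.

A *chain from $F$* of length $k$ is a sequence of indicators $j_1,\dots,j_k$ with $j_1\in I(F)$ and $j_{i+1}\in I(B(j_i))$, ending in a knot $j_k$ with $B(j_k)\not\subseteq W$. A chain exists exactly when the query fails the criterion.

**Theorem 3.** *Suppose that the c-DAG is complete and no indicator has an unmeasured parent. If the shortest chain from $F$ has length $k$, there are constants $c,c'>0$, depending only on the graph and the query, such that*

$$c\,\varepsilon^k\le b(\varepsilon)\le c'\varepsilon^k\qquad(0<\varepsilon\le1).$$

The proof is in Appendix C. A marginal distribution is thus ambiguous to first order if one of its variables censors itself. If its missingness merely depends on another variable that censors itself, the ambiguity is of second order.

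## 5 Analysis of the CHAPAS-3 Graphs

We treat attendance at each visit as an indicator, and BMQ and SES as fully observed variables. We assume (1) and, as in the graphs of [1], take co-morbidities to be fully observed. No EFV node has an unmeasured parent, so both causal effects are functions of the target law.

**Main graph.** All blankets lie in $\{BMQ,SES\}$, and $I(\{BMQ,SES\})=\emptyset$. There is no knot, so both effects are recoverable by Theorem 1(a). This remains true if SES and BMQ affect any of the clinical variables, although the mechanism is then no longer closed.

**First alternative.** Attendance at visit $t$ is a knot: its blanket contains $VL_t$, and it is a parent of the indicator of $VL_t$. Theorem 2 gives non-recoverability for a complete c-DAG.

The conclusion also holds for the sparse c-DAG of [1]. Let $VL_t$ be independent of all other variables and recorded exactly when the child attends. In one model, $P(VL_t=1)=1/2$, and the attendance probabilities given $VL_t=1$ and $VL_t=0$ are $3/4$ and $1/4$. In the other, $P(VL_t=1)=3/4$, and the attendance probability is always $1/2$. The observed laws agree, while $\theta_t$ equals $1/2$ and $3/4$.

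**Second alternative.** The blankets of the attendance indicators consist of MEMS variables, co-morbidities, BMQ and SES. All other blankets are empty. Attendance is not a parent of the MEMS indicators, so any knot would consist of MEMS indicators alone. Their blankets are empty, so there is no knot. Both effects are recoverable by Theorem 1(a).

## 6 Conclusions

For an unrestricted target law under complete-case positivity, knots are the only obstruction to recovering the joint distribution. In the absence of late confounding, their position also determines which marginals, conditionals and identifiable longitudinal effects are recoverable. A polynomial-time procedure returns either a weighting formula or a knot that certifies failure.

The necessity statements have four limits.

First, absent arrows in the c-DAG can make further queries recoverable. For such graphs we claim only sufficiency.

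Second, when indicators cause one another, we do not characterize identification under strict positivity. Corollary 2 characterizes uniform estimability instead.

Third, late confounding cannot simply be allowed. Take $R_2\leftrightarrow X_3$ and $X_4\to R_1$, with $X_3$ and $X_4$ fully observed and a complete c-DAG. Then $\{R_2\}$ is a knot, but weighting complete cases by $1/P(R_1=1\mid X_4)$ recovers $P(X_1,X_2)$.

Fourth, small state spaces can help. With $R_1\leftarrow X_1\to R_2$, the query $P(X_2)$ fails the criterion. It is nevertheless recoverable if $X_1$ is known to be binary. Indeed, $q_{\{R_2\}}$ and the two laws $P(X_2\mid x_1)$ are recoverable. Either these laws coincide, or they are linearly independent and $P(X_2,R_2=1)$ determines $P(X_1)$.

## A Structural Equation Models for Theorem 1(b)

Let $K\subseteq I(C)$ be a knot with $B(K)\not\subseteq W$, and fix $\varepsilon\in(0,1)$. We construct two models, numbered 0 and 1.

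Each variable is a vector of signs in $\{-1,1\}$, which we say it *stores*. A variable that receives no sign below is an independent fair sign. Densities are taken with respect to the uniform distribution. An unmeasured node may be a vector with independent coordinates, so a bidirected edge can supply any number of independent hidden signs to its endpoints.

### A.1 Construction

The models are assembled from independent modules. Each module adds signs to some variables and sets a test for some indicators. Only the first module differs between the two models.

**The knot module.** Every $a\in K\cup B(K)$ produces a sign $s_a$. A variable stores its sign, and an indicator $j\in K$ passes the test if $s_j=1$. Write $s=\prod_{v\in B(K)}s_v$.

In model 0, choose a spanning tree of bidirected edges on $K\cup\Delta(K)$, and put a fair hidden sign on each edge. Each $v\in B(K)\setminus\Delta(K)$ draws a fair sign $s_v$ and is assigned to one of its children in the tree. Each tree node produces the product of its incident edge signs and the signs assigned to it. One indicator also multiplies its output by a private sign of mean $\varepsilon$.

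On a tree, taking incident products is a bijection from edge signs to node signs with product 1. Hence the signs $(s_a)$ have density $1+\varepsilon s\prod_{j\in K}s_j$.

In model 1, the signs are fair and independent, except for that of the last variable in $B(K)$. Its conditional mean is $\varepsilon$ times the product of the other $s_v$, $v\in B(K)$. The complete c-DAG allows this, and the density is $1+\varepsilon s$.

For $S\subseteq N$, restrict to the event that all members of $S\cap K$ pass. The stored signs then have sub-probability density

$$2^{-|S\cap K|}\big(1+\varepsilon s\,\mathbf 1\{K\subseteq S\}\big)\ \text{ in model 0},\qquad 2^{-|S\cap K|}(1+\varepsilon s)\ \text{ in model 1}. \tag{6}$$

**The relay modules.** There is one module for every pair $e=(j,v)$ with $j\in I(C)$ and $v\in B(j)$. It creates a sign $t_e$ of mean $\varepsilon$ that the equation of $j$ can read.

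If $v\to j$, then $v$ simply stores $t_e$. Otherwise choose a path $j\leftrightarrow v_1\leftrightarrow\dots\leftrightarrow v_r$ through variables, with $v_r=v$ if $v\in\Delta(j)$ and with $v\to v_r$ if not. Put $t_e$ on the first edge and fair signs on the others. Each $v_i$ stores the product of its incident signs. If $v\notin\Delta(j)$, then $v$ stores a fair sign, which $v_r$ multiplies into its own.

In every case, $t_e$ is the product of the module's stored signs, one of them is stored in $v$, and their density is $1+\varepsilon t_e$. The indicator $j$ passes with probability $(1-\varepsilon t_e)/2$. On that event, the stored signs have the constant sub-probability density $(1-\varepsilon^2)/2$. Write $t=\prod_e t_e$.

**The query signs.** Each $v\in F$ stores one more sign $y_v$. Put $y=\prod_{v\in F}y_v$ and $m=\max F$. The signs $y_v$ with $v\ne m$ are fair. Given all other stored signs, draw $y_m$ with private randomness so that $y$ has conditional mean $st/2$.

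This step may use signs of variables later than $m$. Since there is no late confounding, those variables use no hidden signs. The block $(y_m,X_{m+1},\dots,X_d)$ is therefore generated from the remaining stored signs using private randomness only. Regenerate it by the chain rule, in the displayed order. This respects the complete c-DAG and preserves the joint law of the variables and the hidden signs.

**The indicators.** Let $\tilde R_j=1$ if $j$ passes all its tests and an additional fair coin shows heads. Put $R_j=\tilde R_j\prod_kR_k$, where $k$ ranges over the indicator parents of $j$.

Let $\mu^i_S$ be the sub-probability density of $X$ on $\{\tilde R_S=1\}$ in model $i$. By (6),

$$\mu^1_S=c_S\,(1+\varepsilon s)\Big(1+\frac{yst}{2}\Big)\prod_{e=(j,v):\,j\notin S}(1+\varepsilon t_e), \tag{7}$$

where $c_S>0$ is a constant and $c_\emptyset=1$. The formula for $\mu^0_S$ is the same, except that the factor $1+\varepsilon s$ is present only when $K\subseteq S$. All these densities are positive, so (1) holds. Because of the additional coins, both models are monotone.

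### A.2 The observed-data laws agree

Let $S$ be ancestral. We show that $\mu^0_S$ and $\mu^1_S$ have the same margin on $O(S)$. This is immediate if $K\subseteq S$. Otherwise,

$$\mu^1_S-\mu^0_S=c_S\,\varepsilon\Big(s+\frac{yt}{2}\Big)\prod_{e=(j,v):\,j\notin S}(1+\varepsilon t_e). \tag{8}$$

Expand (8) into products of distinct stored signs. Such a monomial survives marginalization only if all its signs are stored in $O(S)$.

A monomial arising from $s$ contains a sign of every variable in $B(K)$. Its survival would give $K\subseteq I(B(K))\subseteq S$, a contradiction.

A monomial arising from $yt$ contains $y_v$ for every $v\in F$. It also contains $t_e$ for every module $e=(j,v)$ with $j\in S$. Its survival would therefore give

$$F\subseteq O(S),\qquad B(j)\subseteq O(S)\quad\text{for all }j\in S\cap I(C).$$

Put $C'=C\cap O(S)$. Then $F\subseteq C'$ and $I(C')\subseteq S\cap I(C)$, so $B(I(C'))\subseteq C'$. Minimality of $C$ gives $C'=C$. Hence $K\subseteq I(C)\subseteq S$, again a contradiction.

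No monomial survives, so the margins agree.

In both models, the set of responding indicators is always ancestral. For such a set $S$, inclusion–exclusion gives

$$P(x_{O(S)},R_S=1,R_{N\setminus S}=0)=\sum_{J\subseteq N\setminus S}(-1)^{|J|}P(x_{O(S)},R_{S\cup J}=1).$$

The event $\{R_{S\cup J}=1\}$ equals $\{\tilde R_T=1\}$, where $T$ is the smallest ancestral set containing $S\cup J$. Since $O(S)\subseteq O(T)$, every term agrees between the models.

### A.3 The queries differ

The target densities are

$$p^0=\Big(1+\frac{yst}2\Big)\prod_e(1+\varepsilon t_e),\qquad p^1=(1+\varepsilon s)\,p^0.$$

The two conditional distributions agree only if the ratio $p^1_F/p^0_F$ of the margins on $F$ is a function of $x_W$.

If $B(K)\subseteq F$, this ratio is $1+\varepsilon s$. It depends on a sign stored in the nonempty set $B(K)\setminus W\subseteq Y$.

If $B(K)\not\subseteq F$, every monomial containing $s$ vanishes on marginalization to $F$. Let $\mathcal E$ be the set of relay modules stored entirely in $F$, and let $u$ be the number of the others. For $e\notin\mathcal E$, the factors $1+\varepsilon t_e$ and $t_e(1+\varepsilon t_e)$ average to $1$ and $\varepsilon$. Thus

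$$p^0_F=\prod_{e\in\mathcal E}(1+\varepsilon t_e),\qquad \frac{p^1_F}{p^0_F}=1+\frac{\varepsilon^{u+1}}2\,y\prod_{e\in\mathcal E}t_e. \tag{9}$$

This ratio depends on $y_v$ for every $v\in Y$. The queries differ in both cases. ∎

## B Proof of Theorem 2

**Sufficiency.** We first recall why (i) gives the g-formula [15]. For $v\le\max Y$, let $E_v$ be the event that the equation of $v$ returns $x_v$ when the earlier variables are set to $x_{<v}$. It depends only on the error and the unmeasured parents of $v$, and

$$P(x_v\mid x_{<v})=P\Big(E_v\ \Big|\ \bigcap_{u<v}E_u\Big).$$

Let $Z$ be a bidirected component of the non-treatments up to $\max Y$. By (i), no variable outside $Z$ and earlier than $\max Z$ shares an unmeasured parent with $Z$. For $v\in Z$, the conditioning can therefore be restricted to $u\in Z$. This gives $P(\bigcap_{v\in Z}E_v)=\prod_{v\in Z}P(x_v\mid x_{<v})$.

Events from different components are independent. The interventional law of the non-treatments is thus the product of their conditionals $P(x_v\mid x_{<v})$. Marginalizing gives (5), and Theorem 1(a) recovers its factors.

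**Necessity of (i).** Truncate a violating path at its first variable later than $A_k$, so that $v_1,\dots,v_{r-1}<A_k<v_r$. Put fair signs on its edges. Let $A_k,v_1,\dots,v_{r-1}$ each store the product of its incident signs. The product of these stored signs equals the last edge sign.

The variable $v_r$ stores that sign, multiplied by a private sign of mean $1/2$. In one model it reads the sign from the edge. In the other it computes it from the earlier variables. The target laws agree and are positive. Under intervention on $A_k$, however, the product of the signs in $v_1,\dots,v_r$ has mean $0$ in the first model and $\pm1/2$ in the second.

Let the last outcome store an additional noisy copy of this product. Make the other variables and all $\tilde R_j$ independent fair coins, and put $R_j=\tilde R_j\prod_kR_k$ as before. The observed laws agree and the causal effects differ.

**Necessity of (ii).** Assume (i), and suppose that a factor fails the criterion. Appendix A gives two models with the same observed law and different values of that factor.

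Each factor is a ratio of successive interventional probabilities of

$$X_\emptyset,\quad X_{L_1},\quad X_{L_1\cup L_2},\quad\dots,\quad X_{L_1\cup\dots\cup L_h},\quad X_{L_1\cup\dots\cup L_h\cup Y}.$$

Hence, for one of these sets $Z$ and some $a$, there is a function $\varphi(x_Z)\in\{0,1\}$ whose mean under $do(a)$ differs between the models. If $Z=Y$, we are done. Otherwise $Z\setminus Y$ is nonempty and precedes $A_h$.

In both models, append a sign $z_v$ to each $v\in Z\setminus Y$, a sign $\alpha$ to $A_h$, and a sign $\beta_v$ to each $v\in Y$. The old equations ignore these signs. Put $z=\prod z_v$ and $\beta=\prod\beta_v$. Generate the new signs in temporal order:

- The $z_v$ are fair.
- The sign $\alpha$ has conditional mean $z/3$.
- The $\beta_v$ are fair except for the last, which makes the conditional mean of $\beta$ equal to $\alpha z\varphi/(3+\alpha z)$.

Given the old variables and the indicators, the new signs have the positive density

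$$1+\frac{\alpha z}3+\frac{\alpha z\beta\,\varphi(x_Z)}3.$$

If any variable in $Z$ is missing, the last term averages to zero over its new sign. If none is missing, $\varphi$ is a function of the observed data. The observed laws of the extended models therefore still agree.

Under the intervention, $\alpha$ is fixed, and $z$ is fair and independent of the old variables. Consequently,

$$E[\beta;do(a,\alpha)]=\frac12\Big(\frac14-\frac12\Big)E[\varphi;do(a)]=-\frac18E[\varphi;do(a)].$$

Since $\beta$ is a function of the outcomes, the causal effects differ. ∎

## C Proof of Theorem 3

**Upper bound.** Take two models of strength at most $\varepsilon$ with the same observed law, and mark the second by primes. Let $c_j$ be the probability that $j$ responds, given that all its proper indicator ancestors respond. It is observable and, by Lemma 1, is an average of $q_{\{j\}}$. We can therefore write

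$$q_{\{j\}}=c_j(1+f_j),\qquad q'_{\{j\}}=c_j(1+f'_j),$$

where $|f_j|,|f'_j|\le\varepsilon$ and $1+f_j,\,1+f'_j\ge1/2$.

Let $N_0$ be the set of knots $j$ with $B(j)\subseteq W$. Then $N_0\subseteq I(W)$. Define

$$\nu(x)=P(x)\prod_{j\in N_0}(1+f_j(x)),$$

and define $\nu'$ likewise. For $F'\supseteq F$, let $\gamma(F')$ be the $\ell^1$ distance between their margins on $F'$. We show by induction on $i$ that $\gamma(F')=O(\varepsilon^i)$ whenever every chain from $F'$ has length at least $i$. The constants do not depend on the state spaces.

Put $S=I(F')\setminus N_0$. The measures

$$\nu\prod_{j\in S}(1+f_j)\qquad\text{and}\qquad\nu'\prod_{j\in S}(1+f'_j)$$

have the same margin on $F'$, namely $P(x_{F'},R_{I(F')}=1)/\prod_{j\in I(F')}c_j$. This gives the case $i=1$.

If $i\ge2$, no member of $S$ is a knot. Each $\{j\}$ is a component of $N$, so Lemma 2 gives $f_j=f'_j$ for $j\in S$. Expanding the products yields

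$$\gamma(F')\le\sum_{\emptyset\ne J\subseteq S}\varepsilon^{|J|}\,\gamma(F'\cup B(J)).$$

Every chain from $F'\cup B(J)$ has length at least $i-1$, which completes the induction.

Finally, $\nu$ and $\nu'$ have the same conditionals given $X_W$ as $P$ and $P'$, respectively, and $P\le2^{|N|}\nu$. The triangle inequality gives

$$\sum_{x_W}\nu(x_W)\,\big\|P(X_Y\mid x_W)-P'(X_Y\mid x_W)\big\|_1\le2\gamma(F)=O(\varepsilon^k).$$

**Lower bound.** Take a shortest chain $j_1,\dots,j_k$. For $i<k$, choose $v_i\in B(j_i)$ with $j_{i+1}\in I(\{v_i\})$. By minimality, the $j_i$ are distinct and no $v_i$ lies in $F$.

Use Appendix A with parameter $\eta=\varepsilon/3$, the knot $K=\{j_k\}$, and only the relay modules $(j_i,v_i)$. Each indicator has at most one test, and $(1+\eta)/(1-\eta)\le1+\varepsilon$. Both models thus have strength at most $\varepsilon$.

The observed laws still agree. A surviving monomial from $yt$ in (8) would force $F\subseteq O(S)$, hence $j_1\in S$, hence $v_1\in O(S)$, and so on until $j_k\in S$, a contradiction. The rest of Appendix A.2 is unchanged.

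If $B(K)\not\subseteq F$, then (9) holds with $\mathcal E=\emptyset$ and $u=k-1$. The conditional distributions differ by $\eta^k/4$ in total variation.

If $B(K)\subseteq F$, then $K\subseteq I(F)$ and so $k=1$. Here $p^0_F=1+ys/2$ and $p^1_F=(1+\eta s)p^0_F$. Both $s$ and $y$ involve signs stored in $Y$, so the margins on $W$ agree, and the conditional distributions differ by $\eta/2$. ∎
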